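\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{xspace}

\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\cmc}{\textsc{cmc}\xspace}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Equivariant \textsc{cmc} tori and spherical caps]
{Equivariant constant mean curvature tori \\ in the 3-sphere and spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

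\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kilian, Schmidt and Schmitt that
the completed moduli space of equivariant constant mean curvature tori in the
3-sphere is connected. Each such torus comes from a cap on the 2-sphere, and is
deformed by sliding the cap from pole to pole at constant weighted area. Every
torus reaches the Clifford torus after crossing at most two bouquets of spheres.
\end{abstract}

\maketitle

\section*{Introduction}

A torus of constant mean curvature (\cmc) in $\bbS^3$ is \emph{equivariant} if
its image is invariant under a non-trivial one-parameter group of isometries.
Besides the flat tori there are Delaunay tori of revolution, which can
degenerate to closed chains of touching spheres called sphere bouquets, and
\emph{twizzled} tori, which are invariant under a screw motion. Kilian, Schmidt
and Schmitt \cite{KSS} proved that the moduli space of all these tori becomes
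connected once the bouquets are added. They construct a Whitham flow on spectral
curves, control its integral curves by estimates for elliptic integrals, and
determine the flat tori at which it starts and ends. These flat tori are then
linked by two inductions on their period lattices. We keep the outline of this
argument, namely to flow to a flat torus and then to change its lattice, and
replace each step by an elementary one.

The starting point is a correspondence between surfaces invariant under a Killing
field $K$ and curves on a round 2-sphere, under which twice the mean curvature
becomes the geodesic curvature (Proposition~\ref{prop:curvature}). Thus \cmc
surfaces correspond to circles. By Stokes' theorem, the angle which decides
whether the surface closes up is the area of the cap bounded by the circle,
weighted by a constant multiple of $1/|K|$. This grows with the radius of the
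cap. So wherever we put the centre, exactly one radius gives the required angle.
Moving the centre from one pole to the other produces a family of tori with flat
ends (Theorem~\ref{thm:family}), and every non-flat equivariant \cmc torus lies
in such a family (Theorem~\ref{thm:all}). The lattices at the two ends can be
read off, and three explicit families suffice to take any lattice to that of the
Clifford torus. This proves the connectedness theorem, together with a uniform
bound on the number of bouquets that have to be crossed
(Theorem~\ref{thm:connected}). At the end we recover, by a reflection argument,
the fact from \cite{KSS} that the families are parameterized by their mean
curvature. The results of \cite{KSS} on embeddedness and stability are not
treated here.

The reduction of an invariant surface to a curve in the orbit space is due to
Hsiang and Lawson \cite{HL}. Our correspondence rescales the angular coordinate
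of this curve while preserving arc length, in the spirit of Bour's lemma as used
by do~Carmo and Dajczer \cite{dCD}. When $K$ is a Hopf field it reduces to
Pinkall's description of Hopf tori \cite{Pin}, where the closing condition is
also an enclosed area; Heller \cite{Hel} extends that description to Seifert
fibrations. Proposition~\ref{prop:curvature} can be viewed as a geometric form of
the first integral for helicoidal \cmc surfaces found in Edelen \cite{Ede} and in
Castro, Castro-Infantes and Castro-Infantes \cite{CCC}. Closing conditions are
studied through period integrals in \cite{HPM,Per,AL} for surfaces of revolution,
and by Ge and Li \cite{GL} for helicoidal minimal surfaces. We have not seen the
description by weighted caps elsewhere. None of the results of these papers, or
of \cite{KSS}, is used in the proofs below.


\section{Equivariant surfaces and spherical curves}

We write the points of $\bbS^3\subset\bbC^2$ as
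$(z,w)=(\sin r\,e^{i\xi},\,\cos r\,e^{i\eta})$ with $0\le r\le\pi/2$, and call
the circles $z=0$ and $w=0$ the \emph{axes}. The Hopf map
$\pr:\bbS^3\to\bbS^2$ is a Riemannian submersion onto the round sphere of radius
$1/2$, whose metric is
\[
  dr^2+h^2\,d\psi^2\,,\qquad \psi=\xi-\eta\,,\quad h=\sin r\cos r\,.
\]
It sends the axes to the poles $r=0$ and $r=\pi/2$.

After conjugation in $\mathrm{O}(4)$ and rescaling of the parameter, a non-trivial
one-parameter group of isometries has the form
\[
  g_x=\diag(e^{ix},e^{ibx})\,,\qquad 0\le b\le1\,.
\]
Its Killing field $K=\partial_\xi+b\,\partial_\eta$ has length
$k=\sqrt{|z|^2+b^2|w|^2}$, a function of $r$. The set $U=\{k>0\}$ is all of
$\bbS^3$, except in the rotational case $b=0$, where the axis $z=0$ is missing.
Consider the $1$-form
\begin{equation}\label{eq:sigma}
  \sigma=(k-b)\,d\xi+(1-k)\,d\eta
  =(1-b^2)\left(\frac{\Imag(\bar z\,dz)}{k+b}+\frac{\Imag(\bar w\,dw)}{k+1}\right).
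\end{equation}
The second expression shows that $\sigma$ is smooth on $U$. To a curve
$\gamma=(Z,W):\bbR\to U$ we assign the invariant surface
\begin{equation}\label{eq:F}
  F_\gamma(x,s)=g_x\bigl(Z(s),\,e^{-i\beta(s)}W(s)\bigr)\,,\qquad
  \beta(s)=\int_0^s\gamma^*\sigma\,.
\end{equation}

\begin{lemma}\label{lem:gauge}
{\rm(i)} For every curve $\tilde\gamma:\bbR\to U$, the map
$(x,s)\mapsto g_x\tilde\gamma(s)$ equals $F_\gamma$ for some $\gamma$.

{\rm(ii)} Let $\hat\gamma(y)=e^{i\tau(y)}\,T\gamma(cy+s_0)$, with $T$ a constant
diagonal unitary matrix. Then $F_{\hat\gamma}(x,y)=T'F_\gamma(x+\tau(y),\,cy+s_0)$
for another such matrix $T'$.
\end{lemma}

\begin{proof}
The form $\sigma$ is invariant under diagonal unitary matrices, and satisfies
$\sigma(\partial_\eta)=1-k$ and $\sigma(\partial_\xi+\partial_\eta)=1-b$. For (i),
multiply the second component of $\tilde\gamma$ by $e^{i\beta}$, where
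$\beta(s)=\int_0^s k^{-1}\tilde\gamma^*\sigma$. The resulting curve $\gamma$ has
$\gamma^*\sigma=\tilde\gamma^*\sigma+(1-k)\,d\beta=d\beta$, as required. In (ii)
we have $\hat\beta(y)=\beta(cy+s_0)+(1-b)\tau(y)+\mathrm{const}$. Inserting this
in \eqref{eq:F} gives the claim.
\end{proof}

\begin{proposition}\label{prop:curvature}
The component of $\partial_sF_\gamma$ orthogonal to $K$ has length
$|(\pr\circ\gamma)'|$. If $\pr\circ\gamma$ is regular, then $F_\gamma$ is an
immersion, and for a suitable unit normal its mean curvature $H$ is half the
geodesic curvature of $\pr\circ\gamma$.
\end{proposition}

\begin{proof}
We first work away from the axes. There $r$ and $\phi=b\xi-\eta$ are local
coordinates on the space of orbits of $g_x$. Since
$|d\phi|^2=b^2/\sin^2r+1/\cos^2r=k^2/h^2$, the projection to this space is a
Riemannian submersion for the metric $dr^2+(h/k)^2d\phi^2$. If $\xi,\eta,\psi$
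denote the coordinates of $\gamma$, then the projection of $F_\gamma$ satisfies
\[
  \phi'=b\xi'-\eta'+\beta'=k\,\psi'\,.
\]
So this projection and $\pr\circ\gamma$ have the same speed, which is the first
claim. They also make the same angle $\alpha$ with $\partial_r$.

In a metric $dr^2+G(r)^2d\phi^2$, a curve making the angle $\alpha$ with
$\partial_r$ has geodesic curvature $\dot\alpha+(\log G)_r\sin\alpha$, where the
dot is the derivative by arc length. Take the unit normal
$N=-\sin\alpha\,\partial_r+\cos\alpha\,E$ of $F_\gamma$, where
$E=\grad\phi/|\grad\phi|$. The normal curvature of $F_\gamma$ in the direction
orthogonal to $K$ is the geodesic curvature of its projection, given by this
formula with $G=h/k$. The orbits have curvature vector $-\grad\log k$, so the
normal curvature in the direction of $K$ is $(\log k)_r\sin\alpha$. In the sum
$k$ cancels:
\[
  2H=\dot\alpha+\bigl(\log(h/k)\bigr)_r\sin\alpha+(\log k)_r\sin\alpha
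    =\dot\alpha+(\log h)_r\sin\alpha\,.
\]
The right hand side is the geodesic curvature of $\pr\circ\gamma$.

It remains to consider points on the axes. The first claim equates two continuous
functions of the vector $\gamma'\in TU$, so it holds there too. In particular
$F_\gamma$ is an immersion if $\pr\circ\gamma$ is regular. The frame
$(K,\partial_r,E)$ has constant orientation on the connected complement of the
axes, so $N$ is the restriction of a continuous unit normal of $F_\gamma$. A
regular curve meets the poles only at isolated parameter values, and the formula
for $H$ extends by continuity.
\end{proof}


\section{Families of equivariant \cmc tori}

By Proposition~\ref{prop:curvature} we have to apply \eqref{eq:F} to lifts of
circles. In this section we work out when the resulting surfaces close up, and
arrange the closed ones into families.

\subsection{Spherical caps}
For $\theta\in[0,\pi/2]$ and $\rho\in(0,\pi/2)$ let $D_{\theta,\rho}\subset\bbS^2$
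be the cap of radius $\rho$ with centre $(r,\psi)=(\theta,0)$. Its oriented
boundary has geodesic curvature $2\cot2\rho$, and is the projection of the closed
curve
\begin{equation}\label{eq:circle}
  \gamma_{\theta,\rho}(s)=\begin{pmatrix}Z\\W\end{pmatrix}
  =R_\theta\begin{pmatrix}\sin\rho\,e^{is}\\ \cos\rho\end{pmatrix},\qquad
  R_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
This is clear for $\theta=0$, and $R_\theta\in\mathrm{SU}(2)$ covers a rotation of
$\bbS^2$. We note that
\begin{equation}\label{eq:height}
  |Z|^2=\sin^2(\theta-\rho)+\sin2\theta\,\sin2\rho\,\cos^2\tfrac s2\,.
\end{equation}
Thus $Z$ vanishes only if $\theta=\rho$ and $s\in\pi+2\pi\bbZ$.

From now on let $b<1$, unless stated otherwise. By \eqref{eq:sigma} we have
$d\sigma=dk\wedge d\psi=(1-b^2)\,k^{-1}\,dA$, where $dA=h\,dr\wedge d\psi$ is the
area form of $\bbS^2$. We define the \emph{weighted area}
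\begin{equation}\label{eq:M}
  M(\theta,\rho)=\frac1{2\pi}\int_{D_{\theta,\rho}}dk\wedge d\psi
  =\frac{1-b^2}{2\pi}\int_{D_{\theta,\rho}}\frac{dA}{k}\,.
\end{equation}
As $k$ runs from $b$ to $1$, the whole sphere has weighted area $1-b$.

\begin{lemma}\label{lem:area}
{\rm(i)} The function $\beta$ of the curve $\gamma_{\theta,\rho}$ is continuous in
$(\theta,\rho,s)$, and
\begin{equation}\label{eq:holonomy}
  \beta(s+2\pi)=\beta(s)+2\pi M(\theta,\rho)\,.
\end{equation}

{\rm(ii)} For $m\in(0,1-b)$ and $\theta\in[0,\pi/2]$ there is exactly one radius
$\rho=\rho(\theta)$ with $M(\theta,\rho)=m$. It depends continuously on $\theta$.
\end{lemma}

\begin{proof}
(i) The curves $\gamma_{\theta,t}$ with $0\le t\le\rho$ fill a disc, which $\pr$
maps diffeomorphically onto $D_{\theta,\rho}$. So for $b>0$ equation
\eqref{eq:holonomy} is Stokes' theorem. Since $k\ge|z|$, we have $|\sigma|\le2$ on
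$U$ for all $b$, and the integrand in \eqref{eq:M} is bounded by the integrable
function $1/\sin r$. By dominated convergence $\beta$ is defined and continuous in
$(b,\theta,\rho,s)$, even where $b=0$ and $\theta=\rho$, and \eqref{eq:holonomy}
persists at $b=0$.

(ii) By (i) the function $M$ is continuous. Concentric caps are nested and the
weight is positive, so $M$ increases strictly with $\rho$, from $0$ to $1-b$.
\end{proof}

Given $b$ and $m\in(0,1-b)$, let $Z,W,\beta$ belong to the curve
$\gamma_{\theta,\rho(\theta)}$ and put
\begin{equation}\label{eq:family}
  f_\theta(x,s)=
  \begin{cases}
    \bigl(e^{ix}Z(s),\;e^{i(bx-\beta(s))}W(s)\bigr)&\text{if }b>0\,,\\
    \bigl(e^{ix}|Z(s)|,\;e^{-i\beta(s)}W(s)\bigr)&\text{if }b=0\,.
  \end{cases}
\end{equation}
For $b>0$ this is the surface \eqref{eq:F}. For $b=0$ and $Z\ne0$ it is the same
surface with $x$ shifted by $\arg Z(s)$, so that the coordinate lines are
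parallels and meridians. By \eqref{eq:holonomy} we have, for $p,q\in\bbZ$,
\begin{equation}\label{eq:period}
  f_\theta(x+2\pi p,\,s+2\pi q)=\diag\bigl(1,e^{2\pi i(bp-mq)}\bigr)\,f_\theta(x,s)\,.
\end{equation}
The matrix on the right does not depend on $\theta$.

\begin{definition}
A triple $(b,m,L)$ is \emph{admissible} if $b\ge0$, $0<m<1-b$, and
$L\subset\bbZ^2$ is a sublattice of finite index such that $bp-mq\in\bbZ$ for all
$(p,q)\in L$.
\end{definition}

For an admissible triple, all the maps $f_\theta$ descend to $\bbR^2/2\pi L$.

\subsection{Sphere bouquets}
Let $(0,m,L)$ be admissible. The associated \emph{sphere bouquet} is the
continuous map $B:\bbR^2/2\pi L\to\bbS^3$ given for $|s|\le\pi$ and $j\in\bbZ$ by
\[
  B(x,\,s+2\pi j)=\Bigl(e^{ix}\sin\pi m\,\cos\tfrac s2\,,\;
  e^{-2\pi imj}\bigl(\cos\pi m-i\sin\pi m\,\sin\tfrac s2\bigr)\Bigr)\,.
\]
The $j$-th strip parameterizes the round sphere of radius $\pi m$ centred at
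$(0,e^{-2\pi imj})$. The curves $s\in\pi+2\pi\bbZ$, which we call the
\emph{necks}, collapse to the points of the axis $z=0$ where consecutive spheres
touch. The images of these maps are the bouquets of \cite{KSS}, and $L$ records
how they are covered.

\begin{lemma}\label{lem:bouquet}
Let $b=0$. Then $\rho(\theta)=\theta$ if and only if $\theta=\pi m/2$, and
$f_{\pi m/2}=B$.
\end{lemma}

\begin{proof}
For any $\rho\in(0,\pi/2)$ and $|s|\le\pi$ we have
$\gamma_{\rho,\rho}(s)=e^{is/2}(k,V)$, where
\[
  k=\sin2\rho\,\cos\tfrac s2\,,\qquad V=\cos2\rho\,\cos\tfrac s2-i\sin\tfrac s2\,.
\]
We claim that
\begin{equation}\label{eq:arc}
  e^{-i\beta}W=\cos2\rho-i\sin2\rho\,\sin\tfrac s2\,.
\end{equation}
By continuity we may assume $\rho\ne\pi/4$. Both sides agree at $s=0$ and have
modulus $\sqrt{1-k^2}\neq0$. The argument of the left side has derivative
\[
  \eta'-\beta'=k(\eta'-\xi')=k\,(\arg V)'=-\frac{k\cos2\rho}{2(1-k^2)}\,,
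\]
and direct differentiation gives the same value for the right side. This proves
\eqref{eq:arc}. Since $W(\pm\pi)=1$, it follows from \eqref{eq:holonomy} that
$e^{-2\pi iM(\rho,\rho)}=e^{-4i\rho}$, and therefore $M(\rho,\rho)=2\rho/\pi$.
This is the first assertion. The second follows from \eqref{eq:arc} and
\eqref{eq:period}.
\end{proof}

\subsection{The families and their ends}
For a sublattice $\Lambda\subset\bbZ^2$ of finite index and $r\in(0,\pi/2)$, we
call
\[
  \bbR^2/2\pi\Lambda\to\bbS^3\,,\qquad
  (\xi,\eta)\mapsto(\sin r\,e^{i\xi},\,\cos r\,e^{i\eta})
\]
a \emph{flat torus with lattice} $\Lambda$. The Clifford torus is the case
$\Lambda=\bbZ^2$, $r=\pi/4$.

\begin{theorem}\label{thm:family}
Let $(b,m,L)$ be admissible. Then $f_\theta:\bbR^2/2\pi L\to\bbS^3$,
$0\le\theta\le\pi/2$, is a continuous family of maps. Its members are equivariant
immersions of constant mean curvature $\cot2\rho(\theta)$, except that for $b=0$
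the member $f_{\pi m/2}$ is a sphere bouquet. Away from the necks of this bouquet,
all derivatives of $f_\theta$ depend continuously on $\theta$. The ends $f_0$ and
$f_{\pi/2}$ are flat tori with lattices $P_0L$ and $P_1L$, where
\begin{equation}\label{eq:ends}
\begin{aligned}
  P_0(p,q)&=\begin{cases}(p+q,\;bp-mq)&\text{if }b>0\,,\\
                         (p,\;-mq)&\text{if }b=0\,,\end{cases}\\
  P_1(p,q)&=\bigl(p,\;bp+(1-m)q\bigr)\,.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Continuity follows from Lemma~\ref{lem:area}. The assertion on derivatives holds
because $k$, $Z$, $W$ and $\beta'$ are smooth in $(\theta,\rho,s)$ wherever $k>0$,
and $|Z|=k$ when $b=0$. The members are identified by
Proposition~\ref{prop:curvature}, equation \eqref{eq:height} and
Lemma~\ref{lem:bouquet}. At the ends, the curve \eqref{eq:circle} is
$(\sin\rho\,e^{is},\cos\rho)$ and $(\cos\rho,-\sin\rho\,e^{is})$ respectively. In
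both cases $\beta'$ is constant, so $\beta=ms$ by \eqref{eq:holonomy}. Hence the
arguments of the two components of $f_0$ and $f_{\pi/2}$ are $P_0(x,s)$ and
$P_1(x,s)+(0,\pi)$. Both linear maps are invertible, with determinants $-(b+m)$
and $1-m$.
\end{proof}

\begin{theorem}\label{thm:all}
Up to an isometry of $\bbS^3$ and a diffeomorphism of the domain, every
equivariant \cmc torus is a flat torus or a member of one of the families of
Theorem~\ref{thm:family}.
\end{theorem}

\begin{proof}
Let $f:\bbT^2\to\bbS^3$ be a \cmc immersion whose image is invariant under $g_x$,
where $0\le b\le1$. The map $(x,a)\mapsto g_xf(a)$ has an image of measure zero,
so it nowhere has rank three. Therefore $K\circ f=df(X)$ for a vector field $X$ on
$\bbT^2$, which is a Killing field of the induced metric. It does not vanish
identically, as $K$ vanishes at most on a circle. Its zeros are therefore isolated
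and of index one, and by the Poincar\'e--Hopf theorem there are none. In
particular $f$ maps into $U$.

A unit vector field orthogonal to $X$ is invariant under the flow of $X$. The
flows of these two fields define a transitive action of $\bbR^2$ on $\bbT^2$. So
$f$ lifts to a doubly periodic map $\tilde f(x,y)=g_x\tilde\gamma(y)$, where
$\tilde\gamma$ has unit speed and is orthogonal to $K$. By
Lemma~\ref{lem:gauge}~(i) we have $\tilde f=F_\gamma$ for some $\gamma$. By
Proposition~\ref{prop:curvature}, the curve $\pr\circ\gamma$ has unit speed and
constant geodesic curvature, so it runs along the oriented boundary of a cap.
Diagonal unitary matrices induce all rotations of $\bbS^2$ about the poles. Hence
\[
  \gamma(y)=e^{i\tau(y)}\,T\gamma_{\theta,\rho}(cy+s_0)
\]
with $c>0$ and $T$ diagonal unitary. We pass to the coordinates
$(x+\tau(y),\,cy+s_0)$ and rename them $(x,s)$. By Lemma~\ref{lem:gauge}~(ii),
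after an isometry $\tilde f=F_{\gamma_{\theta,\rho}}$.

If $\theta\in\{0,\pi/2\}$, then $|z|$ is constant on $\tilde f$. If $b=1$, then
$\sigma=0$ and $|z|$ is constant on $R_\theta^{-1}\tilde f$. In these cases $f$ is,
up to isometry, an immersion into a torus $r=\mathrm{const}$. It is then a finite
covering, and so a flat torus.

Otherwise put $m=M(\theta,\rho)$. If $b=0$, then $Z$ has no zeros, and we add
$\arg Z(s)$ to the coordinate $x$. Now $\tilde f=f_\theta$. In the present
coordinates each deck transformation has the form
$(x,s)\mapsto(x+\chi(s),\,s+s_1)$ with $\chi$ continuous. It preserves $|Z|$, so
$s_1=2\pi q$ with $q\in\bbZ$ by \eqref{eq:height}. Since $Z$ has only isolated
zeros, the first component of \eqref{eq:family} shows that $\chi\equiv2\pi p$ with
$p\in\bbZ$. Then \eqref{eq:period} gives $bp-mq\in\bbZ$. Thus the deck group is
$2\pi L$ for an admissible triple $(b,m,L)$.
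\end{proof}


\section{Connectedness of the moduli space}

As in \cite{KSS}, we consider the equivariant \cmc immersions of an oriented
2-torus into $\bbS^3$ together with the sphere bouquets, and identify two of them
if they differ by an orientation preserving diffeomorphism and an element of
$\mathrm{SO}(4)$. The result is the \emph{completed moduli space} $\calM$, written
$\calM_0\cup\overline{\calM}_1$ in \cite{KSS}. Its points are joined by
\emph{deformations} of two kinds:
\begin{enumerate}
\item families of equivariant \cmc immersions of a fixed torus which are
  continuous in the $C^\infty$ topology;
\item up to a fixed isometry and diffeomorphism, segments of the rotational
  families of Theorem~\ref{thm:family}.
\end{enumerate}
Thus a bouquet is crossed only by moving the profile curve of a surface of
revolution continuously, with the period lattice held fixed. No sheets are gained
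or lost, and no twist is introduced at the necks. If one prefers to regard a
bouquet merely as a union of spheres, one obtains a quotient of $\calM$, which is
connected if $\calM$ is.

All flat tori with a given lattice $\Lambda$ are joined by varying $r$. Changing
the signs or the order of the two coordinates of $\Lambda$ changes this family
only by an isometry and a reparameterization, and we call such lattices
\emph{congruent}. Every sublattice of $\bbZ^2$ of finite index has the form
\[
  \Lambda(n,u,v)=\bbZ\,(n,0)+\bbZ\,(u,v)\qquad\text{with integers }
  n,v\ge1\,,\quad 0\le u<n\,.
\]

\begin{lemma}\label{lem:moves}
Up to congruence, the following pairs occur as the lattices at the two ends of a
family of Theorem~\ref{thm:family}:
\begin{itemize}
\item[(i)] $\Lambda(n,u,v)$ and $\Lambda(n,u,v')$ for any $v,v'\ge1$, with $b=0$;
\item[(ii)] $\Lambda(n,u,u+1)$ and $\Lambda(n+1,0,1)$ for $0<u<n$, with $b>0$.
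\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $b=0$, $m=v/(v+v')$ and $L=\Lambda(n,u,v+v')$. This triple is admissible,
and by \eqref{eq:ends}
\[
  P_0L=\bbZ\,(n,0)+\bbZ\,(u,-v)\,,\qquad P_1L=\bbZ\,(n,0)+\bbZ\,(u,v')\,.
\]

(ii) Take
\[
  b=\frac{n-u}{(n+1)(u+1)}\,,\qquad m=\frac u{u+1}\,,\qquad
  L=\bbZ\,(n+1,\,u-n)+\bbZ\,(0,\,u+1)\,.
\]
Then $m>0$ and $0<b<1-m$, and $bp-mq$ takes the values $n-u$ and $-u$ on the two
generators. So the triple is admissible, and by \eqref{eq:ends}
\[
  P_0L=\bbZ\,(u+1,\,n-u)+\bbZ\,(u+1,\,-u)\,,\qquad
  P_1L=\bbZ\,(n+1,0)+\bbZ\,(0,1)\,.
\]
The first lattice is generated by $(0,n)$ and $(u+1,-u)$, so the map
$(\xi,\eta)\mapsto(-\eta,\xi)$ takes it to $\Lambda(n,u,u+1)$.
\end{proof}

\begin{theorem}\label{thm:connected}
The completed moduli space $\calM$ of equivariant \cmc tori in $\bbS^3$ is
connected. More precisely, each of its points is joined to the Clifford torus by a
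finite chain of deformations which crosses at most two sphere bouquets.
\end{theorem}

\begin{proof}
We first allow all isometries and all diffeomorphisms. By Theorem~\ref{thm:all}
and Lemma~\ref{lem:bouquet}, every point of $\calM$ is a flat torus or lies in a
family of Theorem~\ref{thm:family}. Such a family contains at most one bouquet, so
one of its flat ends is reached without crossing a bouquet. Let $\Lambda(n,u,v)$
be the lattice of this flat torus. Lemma~\ref{lem:moves} provides the chain
\[
  \Lambda(n,u,v)\xrightarrow{\ \mathrm{(i)}\ }\Lambda(n,u,u+1)
  \xrightarrow{\ \mathrm{(ii)}\ }\Lambda(N,0,1)\cong\Lambda(1,0,N)
  \xrightarrow{\ \mathrm{(i)}\ }\Lambda(1,0,1)=\bbZ^2\,.
\]
Here $N=n+1$ if $u>0$. If $u=0$, then $N=n$ and the middle arrow is omitted.
Between the arrows, and at the end, we adjust $r$ through flat tori. Bouquets
occur only in the two steps of type (i).

Now apply suitable isometries and diffeomorphisms to the successive deformations,
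so that each starts exactly where the previous one ends. The chain then ends at
the Clifford torus, composed with some isometry and some diffeomorphism. The
symmetry $(z,w)\mapsto(\bar z,w)$ of the Clifford torus reverses the orientation
of $\bbS^3$, and the symmetry $(z,w)\mapsto(w,z)$ lies in $\mathrm{SO}(4)$ and
reverses the orientation of the torus. Hence all these compositions are the same
point of $\calM$.
\end{proof}


\section{Mean curvature and minimal tori}

The edges of the moduli graph in \cite{KSS} are parameterized by the mean
curvature. We did not need this above, but it also follows quickly from
\eqref{eq:M}. For surfaces of revolution, compare the monotonicity of the period
proved by Andrews and Li \cite{AL}. For $b<t<1$ put
\[
  H_b(t)=\frac{1+b^2-2t^2}{2\sqrt{(t^2-b^2)(1-t^2)}}\,.
\]

\begin{theorem}
Along the family of an admissible triple $(b,m,L)$, the mean curvature decreases
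strictly from $H_b(b+m)$ to $-H_b(1-m)$. It vanishes for some member if and only
if
\[
  2\max\{b+m,\,1-m\}^2\le1+b^2\,.
\]
This member is a minimal torus, except for $(b,m)=(0,1/2)$, where it is a bouquet
of great spheres.
\end{theorem}

\begin{proof}
Let $\theta<\theta'$, and write $D=D_{\theta,\rho}$ and $D'=D_{\theta',\rho}$. The
reflection of $\bbS^2$ which exchanges the two centres maps $D\setminus D'$ onto
$D'\setminus D$. The set $D\setminus D'$ lies on the same side of the mirror as
the pole $r=0$, so the reflection strictly increases $r$ on it. The weight $1/k$
is strictly decreasing in $r$, and hence $M(\theta',\rho)<M(\theta,\rho)$. It
follows that $\rho(\theta)$ is strictly increasing, and $\cot2\rho(\theta)$ is
strictly decreasing.

By \eqref{eq:M}, we have $k=b+m$ on the boundary of the first cap of the family,
and $k=1-m$ on the boundary of the last. These are the parallels $r=\rho(0)$ and
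$r=\pi/2-\rho(\pi/2)$. Since $\cot2r=H_b(k)$, we obtain the stated values at the
ends, and with them the criterion for a zero. The bouquet has mean curvature
$\cot\pi m$, which vanishes only for $m=1/2$.
\end{proof}

\begin{remark}
The integer triples by which \cite{KSS} labels the two flat ends of a family are
proportional to $(b+m,\,b,\,1)$ and $(1-m,\,b,\,1)$. So the involution
$\ell_0\mapsto\ell_1+\ell_2-\ell_0$ found there expresses that the two polar caps
have the same weighted area.
\end{remark}


\end{document}
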